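# On Kurihara's strong main conjecture and the leading term conjecture of Mazur and Tate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Fitting ideals of Selmer groups of elliptic curves in the cyclotomic $\mathbb Z_p$-tower. This settles Kurihara's 'strong main conjecture' whenever the Iwasawa main conjecture is known: it is true except in one explicit case, where it is false and we give the correct formula. We also show that the undetermined unit in the Mazur–Tate and $p$-adic Birch–Swinnerton-Dyer formulas in rank at least two is measured, up to a root of unity, by an ideal class of an integral group ring.

## 1 Introduction

### 1.1 Fitting ideals and leading terms

Let $E/\mathbb Q$ be an elliptic curve with conductor $N$, rank $r$ and real Néron period $\Omega$, and put $\delta=L(E,1)/\Omega$. For a real abelian field $K$ with conductor $m$ and Galois group $G$, the Mazur–Tate element $\theta_K\in\mathbb Q[G]$ is the image of $\sum_{a\in(\mathbb Z/m)^\times}[a/m]^+\sigma_a$.

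Mazur and Tate [MT] predicted that $\theta_K$ lies in the Fitting ideal of the dual Selmer group (the 'weak main conjecture'), and they proposed a formula for its leading term. Bullach and Honnor [BH] recently studied these predictions through the equivariant Tamagawa number conjecture. We consider two questions that their work leaves open. Do Mazur–Tate elements *generate* the Fitting ideal? What controls the *exact* leading term when $r\ge2$?

**Hypothesis 1.1.** The prime $p$ is odd and of good reduction, $E(\mathbb Q)[p]=0$, and $p$ does not divide the product $\mathrm{Tam}(E)$ of the Tamagawa numbers.

Let $\mathbb Q_n$ be the $n$-th layer of the cyclotomic $\mathbb Z_p$-extension $\mathbb Q_\infty$. Put $\Lambda_n=\mathbb Z_p[\mathrm{Gal}(\mathbb Q_n/\mathbb Q)]$ and $\Lambda=\varprojlim\Lambda_n$. Write $\theta_n$ for the projection to $\mathbb Q_n$ of the element of level $p^{n+1}$, so that $\theta_0=(a_p-2)\delta$. Let $\nu\colon\Lambda_{n-1}\to\Lambda_n$ send a group element to the sum of its preimages.

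**Conjecture 1.2** (Kurihara [Ku, Conj. 0.3]). Under Hypothesis 1.1, for every $n\ge1$,
$$\mathrm{Fitt}_{\Lambda_n}\big(\mathrm{Sel}(\mathbb Q_n)^\vee\big)=(\theta_n,\nu\theta_{n-1}).$$

By (MC) we mean the Iwasawa main conjecture for $(E,p)$. For ordinary $p$, with unit root $\alpha$ and $p$-adic $L$-function $L_p$, it says that $L_p$ generates the characteristic ideal of $\mathrm{Sel}(\mathbb Q_\infty)^\vee$. For supersingular $p$ we use Kato's formulation, recalled in §2.2. The two formulations agree when $p$ is ordinary and $E[p]$ is irreducible [Ka, §17.13].

**Theorem 1.3.** Assume Hypothesis 1.1 and (MC).

(a) If $E(\mathbb Q_p)[p]=0$ or $L(E,1)=0$, then Conjecture 1.2 holds. In particular it holds whenever $p$ is supersingular.

(b) Otherwise $p$ is ordinary, and for every $n\geq 1$
$$\mathrm{Fitt}_{\Lambda_n}\big(\mathrm{Sel}(\mathbb Q_n)^\vee\big)=(\alpha\theta_n-\nu\theta_{n-1},\ p\theta_n).$$
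For $n=1$ this ideal does not contain $\theta_1$, so Conjecture 1.2 fails.

Kurihara [Ku] treated supersingular primes at which $\delta$ is a unit. Kim and Kurihara [KK] treated non-anomalous ordinary primes. They also treated supersingular primes, assuming (MC) and the vanishing of an error term.

**Corollary 1.4.**

(a) Let $E$ be semistable and let $p\ge11$ be a good prime not dividing $\mathrm{Tam}(E)$. Then Conjecture 1.2 holds if and only if $E(\mathbb Q_p)[p]=0$ or $L(E,1)=0$.

(b) For every $p\ge5$, case (b) of Theorem 1.3 occurs for infinitely many curves whose $p$-adic Galois image contains $\mathrm{SL}_2(\mathbb Z_p)$.

**Remark 1.5.** The curves in Corollary 1.4(b), with $K=\mathbb Q_1$, satisfy the hypotheses of [BH, Thm. 1.4(b)]. That statement therefore needs a further local condition at anomalous primes. We do not use it.

We now turn to leading terms.

**Hypothesis 1.6.** Hypothesis 1.1 and (MC) hold, $p\ge5$, $a_p\not\equiv1 \pmod p$, and the $p$-adic Galois image contains $\mathrm{SL}_2(\mathbb Z_p)$. Moreover $r\ge2$ and $\text{Ш}(E/\mathbb Q)$ is finite.

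For ordinary $p$, (MC) follows from the other conditions by [BCS, Thm. 1.1.2].

Call a prime $\ell\nmid Np$ *admissible* if $\ell\equiv1$ and $a_\ell\not\equiv2\pmod p$. Call a finite abelian $p$-extension $K/\mathbb Q$ *admissible* if every prime other than $p$ that ramifies in it is admissible, and *tame* if moreover $p$ is unramified.

Let $I\subset\mathbb Z_p[G]$ be the augmentation ideal. Let $\mathrm{Reg}_K\in I^r/I^{r+1}$ be the discriminant of the height pairing (§4), and put
$$B=|\text{Ш}(E/\mathbb Q)|\cdot\mathrm{Tam}(E)\,/\,|E(\mathbb Q)_{\rm tor}|^2.$$
A descent argument of the kind used in [BKS], recalled in §4, gives a canonical unit $s\in\mathbb Z_p^\times$ with
$$\theta_K\equiv sB\prod_{\ell\mid m}(a_\ell-2)\,\mathrm{Reg}_K,\qquad L_p\equiv sB(1-\alpha^{-1})^2\,\mathrm{Reg}_{\mathbb Q_\infty}\pmod{I^{r+1}}.\tag{1}$$
Here $K$ is tame in the first formula and $p$ is ordinary in the second. The leading term conjectures of [MT] and [MTT] predict $s=\pm1$, the sign depending on conventions. Main conjectures are equalities of ideals and do not directly constrain $s$. See [CF] for the square class of the analogous unit for some CM curves of rank two.

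Call a tame field $K$ *stable* if $L(E,\chi,1)\neq0$ for all characters $\chi\ne1$ of $G$. Then $E(K)$ has rank $r$ and $\text{Ш}(E/K)$ is finite [Ka, Thm. 14.2, Cor. 14.3]. Let $e_1$ and $e_\ell$ be the idempotents of $G$ and of the inertia group at $\ell$. Let $\Phi_K$ be the direct sum of the groups of rational components of the Néron model over $K$. Put
$$\mathfrak e_K=\prod_{\ell\mid m}\big(1-e_\ell+e_\ell(a_\ell-\sigma_\ell-\sigma_\ell^{-1})\big).$$

We define three invertible fractional ideals of $\mathbb Z[G]$.

* The *Selmer ideal* $\mathfrak D_K$ is, at $p$, the inverse determinant of the Selmer complex of $E/K$, trivialised by a basis of $E(\mathbb Q)/\mathrm{tor}$ (see §4). Over $\mathbb Z[1/p][G]$ it is
$$\mathfrak e_K\cdot\frac{\mathrm{Fitt}(\text{Ш}(E/K))\,\mathrm{Fitt}(\Phi_K)}{\mathrm{Fitt}(E(K)_{\rm tor})\,\mathrm{Fitt}(E(K)_{\rm tor})^\#}.$$
No $L$-value enters this definition.
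* The *defect* $\mathfrak d_K$ is trivial at $p$ and equals $(\theta_K+\mathfrak e_KBe_1)\mathfrak D_K^{-1}$ away from $p$. Its $e_1$-component is trivial, so it concerns only twists of analytic rank zero. The Bloch–Kato conjecture for these twists predicts that $\mathfrak d_K=(1)$.
* For $t\in\mathbb Z_p^\times$, the *Swan ideal* $\mathfrak S_K(t)$ is generated at $p$ by $1-e_1+te_1$ and is trivial elsewhere.

The class of $\mathfrak D_K$ is a Galois structure invariant of the type introduced by Chinburg and extended to motives in [BF].

**Theorem 1.7.** Assume Hypothesis 1.6.

(a) For every stable $K$ one has $[\mathfrak D_K][\mathfrak d_K]=[\mathfrak S_K(s)]$ in $\mathrm{Pic}(\mathbb Z[G])$.

(b) For every $n\ge1$ there is a stable $K$ with $G\cong(\mathbb Z/p^n)^2$. If, for such a $K$, the ideal $\mathfrak D_K$ is principal and $\mathfrak d_K$ has norm $1$, then $s^{p-1}\equiv1\pmod{p^{n+1}}$.

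(c) Suppose that $\mathfrak d_K=(1)$ for all stable $K$. Then $s$ is a root of unity if and only if $\mathfrak D_K$ is principal for all stable $K$.

**Remark 1.8.**

(a) The norm of $\mathfrak d_K$ is the prime-to-$p$ part of the ratio of the classical Birch–Swinnerton-Dyer quotients over $K$ and over $\mathbb Q$. So the classical formula, together with the principality of the ideals $\mathfrak D_K$, implies the $p$-adic and Mazur–Tate formulas up to a root of unity.

(b) We do not prove that $\mathfrak D_K$ is principal or that $\mathfrak d_K=(1)$. The exact leading term formula in rank at least two therefore remains open. Theorem 1.7 identifies the obstruction to it.

### 1.2 Overview of proof strategy

If $E(\mathbb Q_p)[p]=0$, the local cohomology at $p$ is free over the group ring. We can then write a presentation of the dual Selmer group in which any two rows coming from local points are proportional at every character. Only minors with exactly one such row survive, and these are pairings of Kato's element with local points (§2). At ordinary primes we instead compute the failure of the control theorem exactly. It is governed by a group $J$, which is non-cyclic precisely when $E(\mathbb Q_p)[p]\ne0$ (§3).

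For Theorem 1.7, the point is that $\theta_K$ is a global element. It serves as a generator of $\mathfrak D_K\mathfrak d_K$ everywhere except at the trivial character at $p$, where the discrepancy is $s$. For non-cyclic $G$ the class group detects this discrepancy (§5).

### 1.3 General notation

Hypothesis 1.1 is in force throughout. We put $T=T_pE$, and $\mathrm{Sel}(K)$ denotes the $p^\infty$-Selmer group. We write $K_p=K\otimes\mathbb Q_p$ and $k_n=(\mathbb Q_n)_p$, and groups of local points are $p$-adically completed. The formal group is $\widehat E$ and the reduction is $\widetilde E$.

For an element $x$ of a group ring, $x(1)$ is its augmentation, and $\#$ is the involution $\sigma\mapsto\sigma^{-1}$. Pontryagin duals carry the action $(\sigma f)(x)=f(\sigma x)$. The ideals in Theorem 1.3 are $\#$-stable by the functional equation of $\theta_n$, so the contragredient action gives the same statement.

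We put $\mathrm{Eul}_\ell(X)=1-a_\ell\ell^{-1}X+\ell^{-1}X^2$ for good $\ell$. We use the norm relations of Mazur–Tate elements [MT, (1.3)]. We also use Birch's formula $\chi(\theta_K)=\tau(\chi)L(E,\bar\chi,1)/\Omega$, valid for $\chi$ of conductor $m$.

## 2 Local points and Fitting ideals

### 2.1 A relaxed Selmer complex

Let $K$ be admissible, and put $R=\mathbb Z_p[G]$ and $T_K=\mathrm{Ind}_K^{\mathbb Q}T$. Let $C_K$ be the Selmer complex [Ne] of $T_K$ over $\mathbb Z[1/Npm]$ with the unramified condition $\mathrm R\Gamma(\mathbb F_\ell,T_K^{I_\ell})$ at each $\ell\mid N$, and no condition at the primes dividing $pm$.

At an admissible prime $\ell$ one has $\mathrm R\Gamma(\mathbb Q_\ell,E[p])=0=\mathrm R\Gamma(\mathbb F_\ell,E[p])$. Inverting further admissible primes therefore does not change $C_K$. Hence $C_{K'}\otimes^{\mathbb L}R\cong C_K$ whenever $K\subseteq K'$.

Let $\mathrm{Sel}^{\rm rel}(K)\subseteq H^1(K,E[p^\infty])$ be the group of classes that are locally trivial away from $p$.

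**Lemma 2.1.** The complex $C_K$ is represented by $R^d\xrightarrow{A}R^{d-1}$ in degrees $1$ and $2$. Moreover
$$H^1(C_K)=H^1(\mathbb Z[1/Npm],T_K),\qquad H^1(C_K\otimes^{\mathbb L}\mathbb Q_p/\mathbb Z_p)=\mathrm{Sel}^{\rm rel}(K).$$

*Proof.* The complex is perfect over the local ring $R$ and has Euler characteristic $-1$. Its reduction to $\mathbb F_p$ has $H^0\subseteq E(\mathbb Q)[p]=0$, and it has $H^3=0$ by Poitou–Tate duality. This gives the first claim.

Let $v\mid N$ be a place of $K$. A $p$-group acting on a non-zero $p$-group has a non-zero fixed point, so the Tamagawa number at $v$ is prime to $p$. Thus
$$E[p^\infty]^{I_v}/(T^{I_v}\otimes\mathbb Q_p/\mathbb Z_p)\cong H^1(I_v,T)_{\rm tor}$$
has no Frobenius invariants. Frobenius also has no eigenvalue $1$ on $T^{I_v}\otimes\mathbb Q_p$ or on $H^1(I_v,T)\otimes\mathbb Q_p$. It follows that every class in $H^1(K_v,T)$ is unramified. It also follows that the unramified complex tensored with $\mathbb Q_p/\mathbb Z_p$ has $H^0=E(K_v)[p^\infty]$ and $H^1=0$. These facts give the other two claims. ∎

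Define the column vector $b_K\in R^d$ by $y\cdot b_K=\det\binom{y}{A}$ for all row vectors $y$. Then $b_K\in\ker A=H^1(C_K)$. It is the image of a basis under the canonical map $\mathrm{Det}_R^{-1}(C_K)\to H^1(C_K)$, and this map commutes with base change (cf. [SK, Prop. 2.1]).

### 2.2 Kato's Euler system

Kato [Ka] constructed classes $c_K\in H^1(C_K)\otimes\mathbb Q_p$ satisfying the Euler system relations and
$$\sum_{\sigma\in G}\bar\chi(\sigma)\,\sigma\exp^*(c_K)=L_{mp}(E,\bar\chi,1)/\Omega.\tag{2}$$
Here the Euler factors at the primes dividing $mp$ are removed. The classes are integral if $E[p]$ is irreducible. See [BH, §2.3] for this normalisation.

Let $C_\infty$ be the analogue of $C_K$ over $\Lambda$, and define $b_\infty$ in the same way. Its cohomology groups $\mathbf H^1,\mathbf H^2$ are Kato's Iwasawa modules, and $\mathbf H^2$ is torsion [Ka, Thm. 12.4]. With $z=(c_{\mathbb Q_n})_n$, Kato's main conjecture reads
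$$\mathrm{char}(\mathbf H^1/\Lambda z)=\mathrm{char}(\mathbf H^2).$$

Let $g$ be a greatest common divisor of the entries of $b_\infty$. Then $\mathbf H^1=\Lambda\cdot b_\infty/g$ and $\mathrm{char}(\mathbf H^2)=(g)$. So the conjecture is equivalent to
$$\Lambda z=\Lambda b_\infty.\tag{3}$$

### 2.3 The Fitting ideal in the absence of local torsion

For $x,P\in H^1(K_p,T)$ put $\mathcal P(x,P)=\sum_\sigma\langle\sigma x,P\rangle\sigma^{-1}\in R$, where $\langle\,,\rangle$ is the local Tate pairing. If $P\in E(K_p)$, then
$$\chi(\mathcal P(x,P))=\Big(\sum_\sigma\chi(\sigma)\,\sigma\log P\Big)\Big(\sum_\sigma\bar\chi(\sigma)\,\sigma\exp^*x\Big).\tag{4}$$

**Proposition 2.2.** If $E(\mathbb Q_p)[p]=0$, then
$$\mathrm{Fitt}_R(\mathrm{Sel}(K)^\vee)=\{\mathcal P(b_K,P):P\in E(K_p)\}.$$

*Proof.* Put $X=\mathrm{Hom}_R(\mathrm{Sel}^{\rm rel}(K),R\otimes\mathbb Q_p/\mathbb Z_p)\cong\mathrm{Sel}^{\rm rel}(K)^\vee$. By Lemma 2.1, $X$ is the quotient of $R^d$ by the rows of $A$.

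Sending $P$ to the map $x\mapsto\sum_\sigma\langle\sigma x,P\rangle\sigma^{-1}$ defines a $\#$-semilinear map $\lambda\colon H^1(K_p,T)\to X$. By local duality, $\mathrm{Sel}(K)^\vee=X/\lambda(E(K_p))$.

The hypothesis implies that $\mathrm R\Gamma(\mathbb Q_p,E[p])$ is concentrated in degree one. Hence $H^1(K_p,T)$ is $R$-free of rank two, and $\lambda$ lifts to a semilinear map $\tilde\lambda\colon H^1(K_p,T)\to R^d$. Passing to Tate modules gives $\tilde\lambda(P)\cdot x=\mathcal P(x,P)$ for $x\in\ker A$.

Thus $\mathrm{Sel}(K)^\vee$ is presented by the $d-1$ rows of $A$ and the rows $\tilde\lambda(P)$ with $P\in E(K_p)$. The module $E(K_p)\otimes\mathbb Q_p$ is free of rank one over $\mathbb Q_p[G]$. So any two rows $\tilde\lambda(P)$ become proportional under every character of $G$. Since $R$ is reduced, a $d\times d$ minor containing two such rows is zero. The remaining minors are $\tilde\lambda(P)\cdot b_K=\mathcal P(b_K,P)$. ∎

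### 2.4 The proof of Theorem 1.3 for supersingular primes

Let $p$ be supersingular. Then $E(\mathbb Q_p)[p]=0$ and $E(k_n)=\widehat E(k_n)$. Take the traces to $k_n$ of the points constructed by Kobayashi [Ko, §8] and Sprung [Sp, Thm. 2.2 and §6]. This gives points $P_{-1}\in\widehat E(\mathbb Q_p)$ and $P_n\in\widehat E(k_n)$ with the following properties.

* For $n\geq 0$, the points $P_n$ and $P_{n-1}$ generate $\widehat E(k_n)$ over $\Lambda_n$.
* $\log P_{-1}=p/|\widetilde E(\mathbb F_p)|$, $\ P_0=(a_p-2)P_{-1}$, and $\mathrm{Tr}\,P_1=a_pP_0-(p-1)P_{-1}$.
* For $n\ge1$, $\mathrm{Tr}\,P_{n+1}=a_pP_n-P_{n-1}$.
* For $n\ge1$ and $\chi$ of conductor $p^{n+1}$, $\sum_\sigma\chi(\sigma)\sigma\log P_n=\tau(\chi)$.

By (2) and (4) we have $\mathcal P(c_{\mathbb Q},P_{-1})=\delta$, and $\mathcal P(c_{\mathbb Q_n},P_n)$ agrees with $\theta_n$ at the characters of conductor $p^{n+1}$. The two sequences satisfy the same norm relations. By induction,
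$$\mathcal P(c_{\mathbb Q_n},P_n)=\theta_n,\qquad\mathcal P(c_{\mathbb Q_n},P_{n-1})=\nu\theta_{n-1}.$$
By (3), $c_{\mathbb Q_n}$ is a unit multiple of $b_{\mathbb Q_n}$. Proposition 2.2 now gives Conjecture 1.2. ∎

## 3 Universal norms and anomalous primes

In this section $p$ is ordinary. Fix a topological generator $\gamma$ of $\mathrm{Gal}(\mathbb Q_\infty/\mathbb Q)$, and let $\mathrm N_n\in\Lambda_n$ be the sum of all group elements.

Hasse's bound gives $p^2\nmid|\widetilde E(\mathbb F_p)|$. So $\alpha-1$ has valuation $1$ if $p$ is anomalous and valuation $0$ otherwise. Since $\widehat E(\mathbb Q_p)$ is torsion-free, the integer $t=|E(\mathbb Q_p)[p^\infty]|$ is $1$ or $p$.

### 3.1 Universal norms

Let $U_n\subseteq E(k_n)$ be the group of universal norms from $k_\infty$, and put $J=E(\mathbb Q_p)/U_0$. The order of $J$ was computed by Mazur (see [Gr, §3]). We also need its structure.

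**Lemma 3.1.** One has $E(k_n)=U_n+E(\mathbb Q_p)$. If $p$ is not anomalous, then $J=0$. If $p$ is anomalous, then $J\cong\mathbb Z/p^2$ when $t=1$, and $J\cong(\mathbb Z/p)^2$ when $t=p$.

*Proof.* Put $T^+=T_p\widehat E$. The Kummer map $\widehat E(k_n)\to H^1(k_n,T^+)$ is injective with torsion-free cokernel. Both groups have rank $p^n$, so it is an isomorphism.

Suppose $p$ is not anomalous. Then $\mathrm R\Gamma(\mathbb Q_p,T^+\otimes\Lambda)\cong\Lambda[-1]$ and $E(k_n)=\widehat E(k_n)$. Hence $U_n=E(k_n)$.

Suppose $p$ is anomalous. Then $T^+/p\cong\mu_p$, so this complex has the form $\Lambda^2\to\Lambda$. By local duality its cokernel is $\Lambda/(\gamma-1,p)$. We may therefore take the differential to be $(x,y)\mapsto(\gamma-1)x+py$. Its kernel over $\Lambda_n$ is
$$\widehat E(k_n)=\Lambda_n\cdot(p,1-\gamma)+\mathbb Z_p\cdot(\mathrm N_n,0).$$
The first summand is the group of universal norms of $\widehat E$, and the second is Galois-invariant.

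Since $k_\infty/\mathbb Q_p$ is totally ramified, we have $E(k_n)=\widehat E(k_n)+E(\mathbb Q_p)$ and $U_n\subseteq\widehat E(k_n)$. This proves the first assertion and shows that $U_0=p\widehat E(\mathbb Q_p)$. So $|J|=p^2$.

Finally, $E(\mathbb Q_p)\cong\mathbb Z_p$ if $t=1$, while $E(\mathbb Q_p)=\widehat E(\mathbb Q_p)\oplus\mathbb Z/p$ if $t=p$. ∎

### 3.2 Descent of Fitting ideals

The module $\mathrm{Sel}(\mathbb Q_\infty)^\vee$ is $\Lambda$-torsion [Ka, Thm. 17.4] and has no non-zero finite submodule [Gr, Prop. 4.14]. It is therefore the quotient of some $\Lambda^d$ by the rows of a square matrix $M$. Put $h=|\mathrm{Sel}(\mathbb Q)|$ if this group is finite, and $h=0$ otherwise. The next result does not use (MC).

**Proposition 3.2.** One has $\det M(1)\,\mathbb Z_p=|J|\,h\,\mathbb Z_p$, and for $n\ge1$,
$$\mathrm{Fitt}_{\Lambda_n}(\mathrm{Sel}(\mathbb Q_n)^\vee)=(\det M,\ t\,h\,\mathrm N_n).$$

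*Proof.* Put $S_n=\mathrm{Sel}(\mathbb Q_\infty)^{\mathrm{Gal}(\mathbb Q_\infty/\mathbb Q_n)}$. Then $S_n^\vee$ is $\Lambda_n^d$ modulo the rows of $M$. Since $E(\mathbb Q_\infty)[p]=0$, we may regard $S_n$ as a subgroup of $H^1(\mathbb Q_n,E[p^\infty])$.

The local kernels in the control theorem vanish away from $p$, because the Tamagawa numbers are prime to $p$ [Gr, §3]. At $p$ the local kernel is dual to $E(k_n)/U_n$ by Tate duality. We obtain an exact sequence
$$E(k_n)/U_n\to S_n^\vee\to\mathrm{Sel}(\mathbb Q_n)^\vee\to0.$$

Choose $y_1,\dots,y_k\in\Lambda_n^d$ whose images in $S_0^\vee$ are the images of a minimal set of generators of $J$. For $P\in E(\mathbb Q_p)$ and $x\in S_n$ we have $\langle x,P\rangle_{k_n}=\langle\mathrm{cor}\,x,P\rangle_{\mathbb Q_p}$. So the images of these generators in $S_n^\vee$ are the classes of the $\mathrm N_ny_i$. By Lemma 3.1, $\mathrm{Sel}(\mathbb Q_n)^\vee$ is presented by the rows of $M$ and the rows $\mathrm N_ny_i$.

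Since $\mathrm N_nx=x(1)\mathrm N_n$ for all $x\in\Lambda_n$, its Fitting ideal is
$$(\det M)+\sum_{j=1}^kp^{n(j-1)}\mathfrak m_j\mathrm N_n.\tag{5}$$
Here $\mathfrak m_j\subseteq\mathbb Z_p$ is generated by the determinants formed from $j$ of the rows $y_i(1)$ and $d-j$ rows of $M(1)$.

If $h=0$, then $\det M(1)$ and all $\mathfrak m_j$ vanish, because together they generate $\mathrm{Fitt}_{\mathbb Z_p}(\mathrm{Sel}(\mathbb Q)^\vee)=0$. Both claims follow.

Suppose $h\ne0$. Since $E(\mathbb Q)[p]=0$, Cassels' theorem shows that
$$H^1(\mathbb Z[1/Np],E[p^\infty])\to\bigoplus_{\ell\mid Np}H^1(\mathbb Q_\ell,E)[p^\infty]$$
is surjective. Hence $J\to S_0^\vee$ is injective, which gives the formula for $\det M(1)$.

Write the matrix with rows $y_i(1)$ as $Z\cdot M(1)$, with $Z$ over $\mathbb Q_p$. The rows of $Z$ generate a subgroup of $(\mathbb Q_p/\mathbb Z_p)^d$ isomorphic to $J$. The ideal $\mathfrak m_j$ is generated by $\det M(1)$ times the $j\times j$ minors of $Z$. There are three cases.

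* If $J=0$, then (5) is $(\det M)$, and this ideal contains $h\mathrm N_n$.
* If $J\cong\mathbb Z/p^2$, then $\mathfrak m_1=(h)$.
* If $J\cong(\mathbb Z/p)^2$, then $\mathfrak m_1=(ph)$ and $\mathfrak m_2=(h)$, so that $\mathfrak m_1+p^n\mathfrak m_2=(ph)$.

In each case (5) is the stated ideal. ∎

### 3.3 The proofs of Theorem 1.3 and Corollary 1.4

*Proof of Theorem 1.3 for ordinary $p$.* The images of $L_p$ in the rings $\Lambda_j$ are
$$\vartheta_j=\alpha^{-j-1}(\theta_j-\alpha^{-1}\nu\theta_{j-1})\quad(j\geq1),\qquad \vartheta_0=\alpha^{-1}\big(\theta_0-\alpha^{-1}(p-1)\delta\big)=(1-\alpha^{-1})^2\delta.$$
By (MC) and Proposition 3.2, $h\mathbb Z_p=\delta\mathbb Z_p$ and the Fitting ideal is $(\vartheta_n,t\delta\mathrm N_n)$.

For $j\le n$ the element $\nu^{n-j}\vartheta_j$ is a multiple of $\vartheta_n$. Hence, modulo $\vartheta_n$,
$$\theta_n\equiv\alpha^{-1}\nu\theta_{n-1}\equiv\dots\equiv\alpha^{-n-1}(p-1)\delta\,\mathrm N_n.$$
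It follows that $(\vartheta_n,\delta\mathrm N_n)=(\theta_n,\nu\theta_{n-1})$ and $(\vartheta_n,p\delta\mathrm N_n)=(\vartheta_n,p\theta_n)$. This proves (a) and the formula in (b).

In case (b) with $n=1$, the Fitting ideal has augmentation $p^2\delta\mathbb Z_p$. On the other hand, $\theta_1(1)=((a_p-1)^2-p)\delta$ generates $p\delta\mathbb Z_p\ne0$. So $\theta_1$ is not in the Fitting ideal. ∎

*Proof of Corollary 1.4.* In (a), the $p$-adic representation is surjective by Mazur's theorem [Ma, Thm. 4]. Then (MC) holds by [BCS, Thm. 1.1.2] if $p$ is ordinary, and by [BSTW] and [Ko, Thm. 7.4] if $p$ is supersingular. Now apply Theorem 1.3.

For (b), take the canonical lift of an elliptic curve over $\mathbb F_p$ with exactly $p$ points. It has good reduction and a $\mathbb Q_p$-point of order $p$. Both properties are open in the Weierstrass coefficients. Hilbert irreducibility with approximation therefore gives a curve $E_0/\mathbb Q$ with both properties and with surjective mod $p$ representation. Since $p\geq5$, its $p$-adic image contains $\mathrm{SL}_2(\mathbb Z_p)$, and so does that of every quadratic twist.

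Prescribe the local square classes of a twisting parameter at $2$, at $p$ and at the bad primes of $E_0$. Choose them so that the parameter is a square at $p$ and the twist has no prime of split multiplicative reduction. All Tamagawa numbers of such a twist are at most $4$. The two signs of the parameter give opposite root numbers. By [FH], infinitely many of these twists have non-zero central value. They satisfy (MC) by [BCS], and so they fall under Theorem 1.3(b). ∎

## 4 Determinants and leading terms

From now on we assume Hypothesis 1.6. This section defines $s$ and proves (1). The method is the usual descent for Selmer complexes (cf. [Ne], [BKS]).

### 4.1 A basis of the determinant

For each admissible $\ell$, fix a Frobenius lift $\sigma_\ell$ in the Galois group of the compositum of all admissible fields. Each $\mathrm{Eul}_\ell(\sigma_\ell^{-1})$ is a unit. The classes
$$z_K=\prod_{\ell\mid m,\ \ell\ne p}\mathrm{Eul}_\ell(\sigma_\ell^{-1})^{-1}\,c_K$$
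are compatible under corestriction.

**Lemma 4.1.** There is a compatible system of bases $\mathfrak z_K\in\mathrm{Det}_R^{-1}(C_K)$ such that $\mathfrak z_K$ maps to $z_K$. The basis $\mathfrak z_{\mathbb Q}$ does not depend on the system.

*Proof.* By Bullach and Burns [BB, Cor. 9.6], the product of $c_K$ with the Euler factors at the primes dividing $N$ lies in the image of $\mathrm{Det}_R^{-1}\mathrm R\Gamma(\mathbb Z[1/Npm],T_K)$. See also [SK, Thms. 1.1 and 1.3]. The cone of the map $C_K\to\mathrm R\Gamma(\mathbb Z[1/Npm],T_K)$ is
$$\bigoplus_{\ell\mid N}\mathrm R\Gamma(\mathbb F_\ell,H^1(I_\ell,T_K))[-1].$$
It is rationally acyclic, and its determinant accounts for exactly these Euler factors. Hence $z_K\in Rb_K$.

The preimages of the $z_K$ thus form an inverse system of non-empty compact sets. Choose an element of the inverse limit. Along $\mathbb Q_\infty$ it is unique, because $b_\infty\ne0$, and it is a basis by (3). Nakayama's lemma then shows that every $\mathfrak z_K$ is a basis. ∎

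### 4.2 Descent

Since $E(\mathbb Q_p)[p]=0$, the complex $\mathrm R\Gamma(K_p,T)$ is a free $R$-module of rank two placed in degree one. The functional
$$\varphi_0=p\,|\widetilde E(\mathbb F_p)|^{-1}\exp^*\colon H^1(\mathbb Q_p,T)\to\mathbb Z_p$$
is surjective with kernel $E(\mathbb Q_p)$.

Let $\varphi\colon H^1(K_p,T)\to R$ be an $R$-linear map that kills $E(K_p)$ and reduces modulo $I$ to $\kappa\varphi_0$, with $\kappa\in\mathbb Z_p^\times$. Then $\varphi$ is surjective, and its kernel is the saturated submodule $E(K_p)$. So the fibre of $\varphi\colon C_K\to R[-1]$ is the classical Selmer complex $SC_K$. It is represented by a square matrix $M$, obtained by adjoining one row to $A$. In this way $\varphi$ identifies the determinants of $C_K$ and $SC_K$.

Fix a basis of $E(\mathbb Q)/\mathrm{tor}$. It is a basis of $H^1(SC_{\mathbb Q})$, and its dual basis is a basis of $H^2(SC_{\mathbb Q})/\mathrm{tor}$. These bases give an embedding $\mathrm{Det}^{-1}(SC_{\mathbb Q})\hookrightarrow\mathbb Q_p$ with image $B\mathbb Z_p$. We define $s\in\mathbb Z_p^\times$ by requiring that $\mathfrak z_{\mathbb Q}$, transported by $\varphi_0$, maps to $sB$. For stable $K$, the same bases give an embedding $\mathrm{Det}_R^{-1}(SC_K)\hookrightarrow\mathbb Q_p[G]$, and $\mathfrak D_K\otimes\mathbb Z_p$ is defined to be its image.

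The Bockstein map of $SC_K$ gives the height pairing $E(\mathbb Q)\times E(\mathbb Q)\to I/I^2$, whose discriminant is $\mathrm{Reg}_K$. For its comparison with the Mazur–Tate and $p$-adic height pairings, see [BMC, §10] and [Ne, §11].

**Proposition 4.2.** One has $\varphi(z_K)\equiv\kappa sB\cdot\mathrm{Reg}_K\pmod{I^{r+1}}$. If $K$ is stable, then $\varphi(z_K)+\kappa sBe_1$ generates $\mathfrak D_K\otimes\mathbb Z_p$.

*Proof.* After adding an acyclic summand we may assume that $M$ has size greater than $r$. Choose bases that induce $\mathfrak z_K$. Then $\det M=\varphi(z_K)$.

After changes of basis of determinant one we have $M(1)=\mathrm{diag}(0_r,M_0)$, where the first $r$ vectors on each side give our chosen bases of cohomology. The definition of $s$ gives $\det M_0=\kappa sB$. This proves the second claim.

The upper left $r\times r$ block $H$ of $M$, taken modulo $I^2$, is the matrix of the Bockstein map. The off-diagonal blocks have entries in $I$. Hence $\det M\equiv\det H\cdot\det M_0\pmod{I^{r+1}}$, which is the first claim. ∎

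**Lemma 4.3.** If $K$ is tame, there is a map $\varphi$ as above with $\varphi(z_K)=\theta_K$ and $\kappa=\prod_{\ell\mid m}(a_\ell-2)$.

*Proof.* Let $P\in\widehat E(K_p)$ be the point with logarithm $p\,\mathrm{Tr}_{\mathbb Q(\zeta_m)/K}(\zeta_m)$. For $\ell\mid m$ put
$$w_\ell=1+(\ell-1)e_\ell\,\frac{a_\ell-\sigma_\ell^{-1}}{a_\ell-\ell\sigma_\ell-\sigma_\ell^{-1}}.$$
This is a unit of $R$, since $(\ell-1)e_\ell\in R$ has augmentation divisible by $p$. If $\chi$ is ramified at $\ell$, then $\chi(w_\ell)=1$. Otherwise
$$-\chi(\ell)\,\mathrm{Eul}_\ell(\bar\chi(\ell))\,\chi(w_\ell)=a_\ell-\chi(\ell)-\bar\chi(\ell).$$
Define
$$\varphi=\big(p\,\mathrm{Eul}_p(\sigma_p^{-1})\big)^{-1}\prod_{\ell\mid m}w_\ell\,\mathrm{Eul}_\ell(\sigma_\ell^{-1})\cdot\mathcal P(\,\cdot\,,P).$$

The Gauss sum of $\chi$ modulo $m$ is $\tau(\chi)\prod(-\chi(\ell))$, where the product is over the primes $\ell\mid m$ at which $\chi$ is unramified. So (2) and (4) give
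$$\chi(\varphi(z_K))=\chi(\mathfrak e_K)\,\tau(\chi)L(E,\bar\chi,1)/\Omega=\chi(\theta_K).$$
The same identities at $\chi=1$ give the value of $\kappa$. ∎

This proves the first formula in (1).

For ordinary $p$ and $K=\mathbb Q_n$, take $\varphi$ to be the Coleman map [Ru, §7 and Appendix]. It kills $E(k_n)$ and sends $z_K$ to the image of $L_p$. Modulo $I$ it equals
$$(1-\alpha^{-1})(1-\alpha/p)^{-1}\exp^*=(1-\alpha^{-1})^2\varphi_0.$$
Applying Proposition 4.2 and passing to the limit over $n$ gives the second formula in (1).

## 5 Swan modules and the exact leading term

### 5.1 Norms of units

The next lemma is a simple case of the logarithmic congruences that Taylor [Ta] used to determine the Swan subgroups of $p$-groups.

**Lemma 5.1.** Let $G=(\mathbb Z/p^n)^2$ and $u\in\mathbb Z_p[G]^\times$, and put $\mathrm{Nm}(u)=\prod_\chi\chi(u)$. Then $\log\mathrm{Nm}(u)\in p^{n+1}\mathbb Z_p$.

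*Proof.* We use induction on $n$, the case $n=0$ being clear. Let $F$ be the ring endomorphism induced by $g\mapsto g^p$. Then $u^p=F(u)(1+px)$ for some $x\in\mathbb Z_p[G]$.

The trace of the regular representation maps $\mathbb Z_p[G]$ into $|G|\mathbb Z_p$. Hence $\log\mathrm{Nm}(1+px)\in p^{2n+1}\mathbb Z_p$. Moreover $\mathrm{Nm}(F(u))=\mathrm{Nm}(\bar u)^{p^2}$, where $\bar u$ is the image of $u$ in $\mathbb Z_p[(\mathbb Z/p^{n-1})^2]$. Thus
$$\log\mathrm{Nm}(u)\equiv p\log\mathrm{Nm}(\bar u)\pmod{p^{2n}},$$
and the claim follows. ∎

Let $\mathfrak a$ be an invertible fractional ideal of $\mathbb Z[G]$, with norm $\mathrm N\mathfrak a\in\mathbb Q_{>0}$, and let $x$ generate $\mathfrak a\otimes\mathbb Z_p$. By the lemma,
$$\mathfrak n(\mathfrak a)=\log\big(\mathrm{Nm}(x)/\mathrm N\mathfrak a\big)\in\mathbb Z/p^{n+1}$$
does not depend on $x$. It vanishes on principal ideals. So $\mathfrak n$ is a homomorphism on $\mathrm{Pic}(\mathbb Z[G])$, and $\mathfrak n(\mathfrak S_K(t))=\log t$.

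### 5.2 Existence of stable fields

We need fields in which no non-trivial twist vanishes. We obtain them by prescribing height pairings modulo $p$. A related use of commutators to vary a tame height appears in [OA, §3].

**Proposition 5.2.** For every $n\geq 1$ there is a stable field with Galois group $(\mathbb Z/p^n)^2$.

*Proof.* Let $\mathcal S\subseteq H^1(\mathbb Q,E[p])$ be the $p$-Selmer group, of dimension $\rho\ge2$. Let $\mathscr G$ be the Galois group of the maximal extension of $\mathbb Q$ unramified outside $Np\infty$. Let $F_0$ be the field generated by $\mu_{p^n}$ and the $p$-th roots of the primes dividing $Np$.

The extension $F_0/\mathbb Q$ is solvable and $\mathrm{SL}_2(\mathbb F_p)$ is perfect. So some $g\in\mathscr G$ fixes $F_0$ and acts as $-1$ on $E[p]$. Represent each $x\in\mathcal S$ by the unique cocycle on $\mathscr G$ with $x(g)=0$.

For $x,y\in\mathcal S$, the class of $x\cup y$ in $H^2(\mathscr G,\mu_p)$ is locally trivial and hence trivial. Choose cochains $\eta_{x,y}$ on $\mathscr G$, bilinear in $(x,y)$, with $d\eta_{x,y}=x\cup y$.

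Let $\ell$ be an admissible prime that splits completely in $F_0$, and choose a place above it. Let $\psi_\ell$ be a non-zero $\mathbb F_p$-valued character of conductor $\ell$. It lifts to a $\mathbb Z/p^n$-valued character of conductor $\ell$, and it vanishes on the decomposition groups at the primes dividing $Np$. Since $\mathrm R\Gamma(\mathbb Q_\ell,E[p])=0$, there is a local cochain $w$ with $dw=-\psi_\ell\cup x$, unique up to coboundaries. Define a bilinear form on $\mathcal S$ by
$$h_\ell(x,y)=\mathrm{inv}_\ell(\psi_\ell\cup\eta_{x,y}-w\cup y).$$

*Step 1: finitely many of the forms $h_\ell$ span a space containing all symmetric forms.*

Let $\xi=\sum x_i\otimes y_i$ be a tensor such that $\sum a(x_i)a(y_i)\ne0$ for some $a\in\mathrm{Hom}(\mathcal S,\mathbb F_p)$. By linear algebra, it suffices to find infinitely many $\ell$ with $h_\ell(\xi)\ne0$. Put $\eta=\sum\eta_{x_i,y_i}$.

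Let $\mathscr H\subset\mathscr G$ be the kernel of the action on $E[p]$. The evaluation map $\mathscr H\to\mathrm{Hom}(\mathcal S,E[p])$ is surjective, because the Galois image contains $-1$ and $E[p]$ is absolutely irreducible. Choose $\tau,\tau'\in\mathscr H$ mapping to $a\otimes v$ and $a\otimes v'$, where the Weil pairing $e(v,v')$ is non-zero.

The commutator $\omega=[\tau,\tau']$ fixes $F_0(E[p])$, and every $x\in\mathcal S$ vanishes on it. The equation for $d\eta$ gives
$$\eta(\omega)=-2e(v,v')\sum a(x_i)a(y_i)\ne0,\qquad\eta(g\omega)=\eta(g)+\eta(\omega).$$
So $\eta(g')\ne0$ for some $g'\in\{g,g\omega\}$.

Take a finite quotient of $\mathscr G$ through which all these data factor. By Chebotarev's theorem, infinitely many $\ell$ have a place with Frobenius $g'$ in this quotient. Such an $\ell$ is admissible and splits completely in $F_0$. On its decomposition group our cocycles vanish, and $\eta$ is a non-zero unramified homomorphism. Since $\psi_\ell$ is ramified, $h_\ell(\xi)=\mathrm{inv}_\ell(\psi_\ell\cup\eta)\ne0$.

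*Step 2: construction of the field.*

Identify $\mathcal S$ with $\mathbb F_{p^\rho}$ and choose $\beta\in\mathbb F_{p^\rho}\setminus\mathbb F_p$. Every non-zero linear combination of the symmetric forms $\mathrm{Tr}(xy)$ and $\mathrm{Tr}(\beta xy)$ is non-degenerate. By Step 1, both forms are linear combinations of the $h_\ell$.

The corresponding two combinations of the $\psi_\ell$ are linearly independent. Lift them to $\mathbb Z/p^n$-valued characters ramified only at these primes. The lifts cut out a tame field $K$ with $G\cong(\mathbb Z/p^n)^2$. For every non-zero character $\psi=\sum b_\ell\psi_\ell$ of $G$, the form $\sum b_\ell h_\ell$ is non-degenerate.

*Step 3: the field $K$ is stable.*

Suppose that $\chi(\theta_K)=0$ for some $\chi\ne1$, and let $\zeta$ generate the image of $\chi$. By Lemma 4.3 and the proof of Proposition 4.2, the matrix $\chi(M)$ kills a primitive vector over $\mathbb Z_p[\zeta]$. Reduce this vector modulo $(\zeta-1)^2$.

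We obtain a Selmer cocycle $x+\varepsilon w$ with coefficients in a twist of $E[p]\otimes\mathbb F_p[\varepsilon]/(\varepsilon^2)$. Here $0\ne x\in\mathcal S$, and $dw=-\psi\cup x$ for a non-zero character $\psi=\sum b_\ell\psi_\ell$ of $G$. For $y\in\mathcal S$, the cochain $\psi\cup\eta_{x,y}-w\cup y$ is a global $2$-cocycle. Its local invariants are as follows.

* At a prime dividing $Np$, the character $\psi$ vanishes and both $w$ and $y$ satisfy the Kummer condition. The invariant is $0$.
* At one of the chosen primes $\ell$, the characters $\psi_{\ell'}$ with $\ell'\ne\ell$ are unramified, so they contribute classes inflated from $\widehat{\mathbb Z}$. The invariant is $b_\ell h_\ell(x,y)$.
* At every other prime the cocycle is unramified, and the invariant is $0$.

By global reciprocity, $\sum b_\ell h_\ell(x,y)=0$ for all $y\in\mathcal S$. This contradicts Step 2. ∎

### 5.3 The proof of Theorem 1.7

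Let $K$ be stable and put $\theta^*=\theta_K+\mathfrak e_KBe_1$. Since $\theta_K(1)=0$, this is a unit of $\mathbb Q[G]$. By the definition of $\mathfrak d_K$, it generates $\mathfrak D_K\mathfrak d_K$ away from $p$. By Proposition 4.2 and Lemma 4.3, a generator at $p$ is
$$\theta_K+s\,\mathfrak e_KBe_1=\theta^*\cdot(1-e_1+se_1).$$
Hence $\mathfrak D_K\mathfrak d_K=\theta^*\,\mathfrak S_K(s)$, which proves (a).

The existence statement in (b) is Proposition 5.2. For such a field, applying $\mathfrak n$ to (a) gives
$$\log s\equiv\mathfrak n(\mathfrak D_K)-\log\mathrm N\mathfrak d_K\pmod{p^{n+1}}.$$
This proves the rest of (b).

Now assume that every $\mathfrak d_K$ is trivial. If every $\mathfrak D_K$ is principal, then letting $n\to\infty$ in (b) gives $s^{p-1}=1$.

Conversely, suppose $s^{p-1}=1$. Then $[\mathfrak S_K(s)]$ is killed by $p-1$. This class becomes trivial over the maximal order of $\mathbb Q[G]$. For a $p$-group $G$, the classes with that property form a $p$-group [CR, §50]. Hence $[\mathfrak D_K]=[\mathfrak S_K(s)]=1$. This proves (c). ∎
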